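\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\title{Dualities between arbitrary fermionic theories\\ and the zero-field Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every fermionic lattice theory with an even action is exactly dual to a Potts model with $q=1/2$, pair interactions only, and no magnetic field. For real periodic theories in three or more dimensions, the dual can be taken to be a nearest neighbor model on the hypercubic lattice with real periodic couplings. We also find all values of $q$ at which a local duality exists. For charge conserving theories, $q$ can be any algebraic number other than $0,1,2,\dots$, and these integers can be reached as limits. Pairing terms impose a further 2-adic condition, which rules out the limit $q\to0$. We apply this to the $OSp(1|2M)$ sigma models.
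\end{abstract}

\tableofcontents

\section{Introduction}

The partition function of the $q$-state Potts model on a finite graph is a polynomial in $q$ \cite{FK}, so the model makes sense for any complex number of states. Some of these values describe anticommuting variables, which we call fermions whatever their spin. One limit $q\to0$ counts spanning trees and gives the determinant of the Laplacian. Another counts spanning forests and gives a theory with a quartic interaction \cite{CJSSS}, and there is a version of this for hypergraphs \cite{CSS}.

The broadest duality of this kind that we know is due to Narovlansky \cite{N}. It states that a theory with symmetric hopping, whose interactions are products of the densities $\bar\theta_i\theta_i$, is a $q\to0$ limit of a Potts model with a magnetic field and multi-spin couplings. This class does not contain lattice Dirac operators, exchange interactions or pairing terms.

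Here we remove the restrictions on both sides. The fermionic action can be any even polynomial, and the Potts model needs no field, no multi-spin couplings and no limit. We also determine exactly which values of $q$ allow a local duality. The results are statements (A)--(C) of section \ref{sec:duality}, where the duals are constructed. Section \ref{sec:nogo} proves that no other $q$ is possible. One consequence is that the $q\to0$ duality of \cite{N} cannot be extended to pairing terms by any choice of local interactions and fields. Section \ref{sec:osp} treats the $OSp(1|2M)$ sigma models, which were the main application in \cite{N}.

Several ingredients come from earlier work. Producing a loop weight by summing over colors is standard \cite{DMNS}. Simulating one commuting spin model by another with auxiliary spins is the subject of \cite{VDB,DC}, and implementing Potts edge weights by series composition is used in \cite{Sokal,GJ}. Our argument can be read as a search for objects of dimension $-1$ and $-1/2$ in Deligne's category ${\rm Rep}(S_q)$ \cite{Deligne,BR}, although we will not need that language. The fact about sums of binomial coefficients on which this rests is due to Kalinov and Mandelshtam \cite{KM}, with special cases in \cite{Hu}. We include a proof in appendix \ref{app}.

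Fermions can also be rewritten using Ising variables \cite{Wetterich,CKR}. Those maps use an ordering of the modes or the geometry of the lattice. The dualities studied here, like that of \cite{N}, are given by one local rule valid on all graphs.

\section{Duality between general fermionic theories and Potts models}\label{sec:duality}

Let $V$ be a finite set of modes, each with generators $\theta_i,\bar\theta_i$. Flavor and spinor indices are included in $i$. A \emph{theory} is a finite list of terms $X$, each consisting of a coefficient $t_X\in\mathbb C$ and a word $\psi_X$ in distinct generators, of even length $|X|>0$. Its partition function is
\begin{equation}\label{ZF}
Z_F=\int D\theta D\bar\theta\; e^{\sum_X t_X\psi_X},\qquad \int D\theta D\bar\theta\,\prod_i\bar\theta_i\theta_i=1 .
\end{equation}
The theory is \emph{charge conserving} if each word has as many $\theta$'s as $\bar\theta$'s. All the theories in \cite{N} are charge conserving.

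On the Potts side, the \emph{pattern} of a set of spins is the partition recording which of them are equal. Zero field means that all Boltzmann factors are functions of patterns. For integer $q$, summing such a function over some of the spins gives a function of the pattern of the rest, polynomial in $q$. This polynomial defines the sum for complex $q$. Sums can be done in any order, since this is true at all large integers.

We need a notion of locality wide enough for an impossibility statement to be meaningful. The \emph{incidence graph} of a theory has a node for each mode and for each term. Every letter of $\psi_X$ gives an edge from $X$ to the mode of that letter. The edge is labeled by the position of the letter and by whether it is barred, and the node $X$ is labeled by $t_X$.

A \emph{local rule} of range $R$ places finitely many Potts spins on each node. It also attaches to each node a Boltzmann factor, which is any function of the pattern of the spins within distance $R$. The number of spins and the factor must be determined by the labeled ball of radius $R$ around the node, up to isomorphism. Let $Z_P$ be the resulting partition function. A class of theories has
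\begin{itemize}
\item a \emph{dual at $q$} if some local rule gives $Z_P=Z_F$ for every theory in the class;
\item a \emph{dual in the limit $q$} if there are local rules at values $q_j\to q$, with the same range and the same spins, such that $Z_P\to Z_F$ for every theory in the class. The factors may be singular in the limit.
\end{itemize}
The first is a special case of the second. Write $\mathbb N=\{0,1,2,\dots\}$. Our claims are the following.

\medskip\noindent\textbf{(A)} \emph{The charge conserving theories have a dual at $q$ if and only if $q$ is algebraic and $q\notin\mathbb N$. They have a dual in the limit $q$ if and only if $q$ is algebraic.}

\medskip\noindent\textbf{(B)} \emph{The class of all theories has a dual at $q$, or in the limit $q$, if and only if $q$ is algebraic and its minimal polynomial $f\in\mathbb Z[x]$ satisfies}
\begin{equation}\label{cond}
\text{some power of $2$ divides none of } f(0),f(1),f(2),\dots
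\end{equation}

By compactness, \eqref{cond} says that $f$ has no root in the 2-adic integers. A rational number satisfies it exactly when its reduced denominator is even. For example, $1/2$ and $\sqrt2$ satisfy it, and no integer does.

\medskip\noindent\textbf{(C)} \emph{Whenever the dual in (A) or (B) exists, it can be written with pair interactions only,}
\begin{equation}\label{pair}
Z_F=\sum_\sigma\prod_{e}(1+v_e\delta_e),
\end{equation}
\emph{where $\delta_e$ is the Kronecker delta of the spins at the ends of the edge $e$. The graph is built locally and has size at most $C_q(|V|+\sum_X|X|)$. Each term has its own edge $e_X$, with $1+v_{e_X}=t_X$, and no other weight depends on the couplings. For distinct terms, when $Z_F\ne0$,}
\begin{equation}\label{corr}
\langle t_{X_1}\psi_{X_1}\cdots t_{X_k}\psi_{X_k}\rangle_F=\langle\delta_{e_{X_1}}\cdots\delta_{e_{X_k}}\rangle_P .
\end{equation}
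\emph{Suppose also that $q<1$ is real and that the theory is a real, translation invariant, finite range theory on $\mathbb Z^d$, $d\ge3$. Then on every sufficiently large torus, with $N$ unit cells,}
\begin{equation}\label{cubic}
Z_F=c^{N}\sum_\sigma e^{-H},\qquad H=-\sum_{\langle xy\rangle}J_{xy}\,\delta_{\sigma_x,\sigma_y} .
\end{equation}
\emph{Here the spins live on a refinement of the hypercubic lattice, and the $J_{xy}$ are real, finite and periodic. The refinement, the couplings and the constant $c\ne0$ are independent of the volume. For a dual in a limit, these formulas hold after taking the limit.}

\medskip
A monomial of the allowed type that is absent from the action can be added as a further term. Its correlation functions are then derivatives with respect to one edge weight.

The rest of this section constructs the duals. We first expand $Z_F$ in loops, then generate the loop weights with Potts spins, and finally reduce the interactions to pairs.

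\subsection{Loop representation}

The words $\psi_X$ commute and square to zero. Hence $Z_F$ is a sum over \emph{covers}, the sets $C$ of terms that contain every generator exactly once. Cut each word into consecutive pairs of letters, which we call \emph{links}. In the charge conserving case, first reorder the word so that every link has the form $\bar\theta_i\theta_j$, absorbing the sign in $t_X$. The links of a cover form disjoint loops through the modes. Define
\begin{equation}
Z_F(y)=\sum_C y^{\#\text{loops}(C)}\int D\theta D\bar\theta\prod_{X\in C}t_X\psi_X ,\qquad Z_F(1)=Z_F .
\end{equation}

Give a loop a direction. Set $s_i=1$ if it enters mode $i$ through $\theta_i$ and leaves through $\bar\theta_i$, and $s_i=-1$ otherwise. Put $o_{\bar\theta_i}=s_i$ and $o_{\theta_i}=-s_i$, so that $o_a=1$ when the loop leaves a mode through the generator $a$. If the loop enters its $k$-th mode through $a_k$ and leaves through $b_k$, then
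\begin{equation}
(b_1a_2)(b_2a_3)\cdots(b_\ell a_1)=-(a_1b_1)\cdots(a_\ell b_\ell),\qquad a_kb_k=-s_k\bar\theta_k\theta_k .
\end{equation}
A link written as $ab$ differs from the directed link by the sign $o_a=(o_a-o_b)/2$. The loop therefore contributes to the integral the sign
\begin{equation}\label{sign}
-\prod_{i}(-s_i)\prod_{\text{links }ab}\frac{o_a-o_b}{2}.
\end{equation}
Both directions give the same value, since they compute the same integral. For any other assignment of the $s_i$ along the loop, \eqref{sign} vanishes. Everything in \eqref{sign} is local except the overall minus sign.

\subsection{From loops to Potts spins}\label{sec:encode}

For the moment let $q$ be a large integer. Let $\Omega$ be a disjoint union of $r$ sets, the $l$-th being the set of $k_l$-element subsets of $\{1,\dots,q\}$. Let $E$ be a symmetric, permutation invariant projector on $\mathbb C^\Omega$, with trace $n(q)$. Give each mode a color $c_i\in\Omega$ and a sign $s_i$, and give each term a bit $m_X\in\{0,1\}$. Consider
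\begin{equation}\label{multi}
Z_P=\sum_{m,s,c}\ \prod_X t_X^{m_X}\prod_i(-s_i)\prod_{a}\mathbf 1\Big[\sum_{X\ni a}m_X=1\Big]\prod_{X:\,m_X=1}\ \prod_{\text{links }ab\in X}\frac{o_a-o_b}{2}\,E(c_a,c_b),
\end{equation}
where $a$ runs over the generators and $c_a$ is the color of the mode of $a$. The constraints select a cover. The colors on a loop of length $\ell$ sum to $\tr E^\ell=n$, and the signs sum over its two directions. In the charge conserving case we freeze all $s_i=1$ instead, which selects one direction. Comparing with \eqref{sign},
\begin{equation}\label{loops}
Z_P=Z_F(-2n)\quad\text{in general},\qquad Z_P=Z_F(-n)\quad\text{in the frozen version}.
\end{equation}

All the variables in \eqref{multi} can be made out of Potts spins:
\begin{itemize}
\item A bit or a sign is encoded by $\delta_{\tau,\tau'}$ for two spins. We include a factor $1/q$ when they are equal and $1/(q(q-1))$ when they differ.
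\item A color is encoded by $r$ bits, exactly one of which is on and selects $l$, together with $K=\max_l k_l$ spins. The first $k_l$ spins must be distinct and list the subset. We include a factor $1/(k_l!\,q^{K-k_l})$.
\end{itemize}
Each value of each variable is then counted with total weight one, and \eqref{multi} becomes a local rule of range one.

We use two choices of $E$. The first is the identity, for which
\begin{equation}\label{n1}
n(q)=\sum_{l=1}^r\binom q{k_l}.
\end{equation}
For the second, let $\Omega$ consist of the $k$-element subsets, $k\ge1$, and let $D$ be the inclusion matrix between $(k-1)$-element and $k$-element subsets. The eigenvalues of $D^TD$ are $(k-j)(q-k-j+1)$, with multiplicities $\binom qj-\binom q{j-1}$, for $0\le j\le k$. This is the spectrum of the Johnson graph, shifted by $k$ \cite{BCN}. The projector on the kernel and its trace are
\begin{equation}\label{n2}
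E=\prod_{j=0}^{k-1}\Big(1-\frac{D^TD}{(k-j)(q-k-j+1)}\Big),\qquad n(q)=\binom qk-\binom q{k-1}.
\end{equation}
With either choice, all factors are rational in $q$ with poles only in $\mathbb N$. Thus \eqref{loops}, which we derived for large integers, holds for all $q\notin\mathbb N$.

If $q\notin\mathbb N$ is algebraic, appendix \ref{app} shows that \eqref{n1} can be made equal to $-1$. If \eqref{cond} holds, it can be made equal to $-1/2$. Finally, the trace in \eqref{n2} tends to $-1$ as $q\to k-1$, which covers the limits in $\mathbb N$. By \eqref{loops}, this proves the existence statements in (A) and (B).

In the simplest cases the color is a single spin. At $q=1/2$ we can take $E=\delta_{\sigma,\sigma'}-1/q$, with trace $q-1=-1/2$. At $q=-1$ we can take $E=\delta_{\sigma,\sigma'}$, and every charge conserving theory satisfies
\begin{equation}
Z_F=(-1)^{|V|}\sum_\sigma\sum_C\prod_{X\in C}\Big(t_X\prod_{\text{links }\bar\theta_i\theta_j\in X}\delta_{\sigma_i,\sigma_j}\Big).
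\end{equation}

\subsection{Reduction to pair interactions}

We now show that for $q\notin\mathbb N$, any function $F(\pi)$ of the pattern $\pi$ of spins $\sigma_1,\dots,\sigma_k$ is produced exactly by pair interactions with auxiliary spins. We write $x=1+v$ for the Boltzmann weight of an edge whose ends are equal, and $|\pi|$ for the number of blocks of $\pi$.

The first step is to forbid a single pattern. Join a new spin to $p$ given spins by edges of weights $x_1,\dots,x_p$. If the given spins have pattern $\gamma$, summing over the center of this star gives
\begin{equation}
S_\gamma(x)=q-|\gamma|+\sum_{B\in\gamma}\ \prod_{i\in B}x_i .
\end{equation}
For each pattern $\beta$ we can choose $x$ so that $S_\beta(x)=0$ and $S_\gamma(x)\ne0$ for all $\gamma\ne\beta$. To see this, write $S_\beta=x_1U+W$, with $U$ and $W$ independent of $x_1$. Here $U$ is a monomial and $W$ has a nonzero constant term, so $S_\beta$ is irreducible. If $S_\gamma$ vanished identically after setting $x_1=-W/U$, it would be divisible by $S_\beta$. Both polynomials have degree one in every variable, so they would be proportional, and this forces $\gamma=\beta$. Generic rational values of $x_2,\dots,x_p$, with $x_1=-W/U$, therefore have the required property.

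The second step is to record the pattern of the $\sigma_i$ on individual edges. Add a spin $\rho$, and a spin $\tau_\pi$ for each pattern $\pi$. Let $\tilde\pi$ be the pattern of the enlarged set of spins in which
\begin{itemize}
\item the $\sigma_i$ have pattern $\pi$, and $\rho$ differs from all of them;
\item $\tau_\pi=\rho$, while $\tau_{\pi'}=\sigma_1$ for all $\pi'\ne\pi$.
\end{itemize}
Forbid every pattern that is not one of the $\tilde\pi$, using one star for each. The product of these stars has a nonzero value $G(\tilde\pi)$ on each remaining pattern. Now join $\tau_\pi$ to $\rho$ by an edge of weight
\begin{equation}
x_\pi=\frac{F(\pi)}{(q-|\pi|)\,G(\tilde\pi)} .
\end{equation}
Suppose the $\sigma_i$ have pattern $\pi$. Only $\tilde\pi$ contributes, and it has $q-|\pi|$ realizations. Among the new edges, only the one at $\tau_\pi$ has equal ends. The sum over the auxiliary spins is therefore $F(\pi)$. The graph depends only on $k$, and its weights are real when $q$ and $F$ are real.

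We apply this to \eqref{multi}. The factor $t_X^{m_X}$ is already a pair interaction, between the two spins that encode $m_X$. This is the edge $e_X$. If a generator lies in the terms $X_1,\dots,X_p$, we replace its constraint by bits $y_0,\dots,y_p$ obeying $y_0=0$, $y_j=y_{j-1}+m_{X_j}$ and $y_p=1$. All factors other than $t_X^{m_X}$ then come from a finite list that does not depend on the theory, and there are $O(|V|+\sum_X|X|)$ of them. Replacing each by its graph gives \eqref{pair} and the bound on the size. Applying the operators $t_X\partial/\partial t_X$ gives \eqref{corr}.

\subsection{Real couplings on the hypercubic lattice}

The weights $1+v_e$ found so far may be zero or negative. For real $q<1$, $q\ne0$, they can be traded for positive ones. An edge acts with eigenvalue $q+v$ on constant functions and $v$ on functions of zero sum. A path of $\ell$ edges is therefore equivalent to the weight $\alpha+\beta\delta$ with
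\begin{equation}
\beta=\prod_e v_e,\qquad q\alpha+\beta=\prod_e(q+v_e).
\end{equation}
Up to a nonzero constant, this weight is determined by $\prod_e u_e\in\mathbb R\cup\{\infty\}$, where $u_e=v_e/(q+v_e)$.

The points $v=0$ and $v=-q$ both lie in the physical range $v>-1$. Near them, $u$ takes all sufficiently small and all sufficiently large values of either sign. For $\ell\ge2$ we can thus reach any real target $u_*\ne0$, by giving $\ell-1$ edges a small value $\epsilon$ and the last edge the value $u_*/\epsilon^{\ell-1}$. The targets $0$ and $\infty$ are reached by setting all $v_e=0$ and all $v_e=-q$ respectively. So a path of any length $\ell\ge2$, with real finite couplings $J_e=\log(1+v_e)$, reproduces any nonzero real pair weight up to a nonzero constant. This includes the rigid bond $\alpha=0$, which identifies its two ends.

For a translation invariant theory of finite range, the graph in \eqref{pair} can be chosen periodic. Split each vertex into a chain of rigid bonds, so that all degrees are at most three. For $d\ge3$, general position allows us to draw this graph periodically in $\mathbb R^d$ with disjoint polygonal edges. We let the edges leave each vertex along distinct coordinate directions. On a sufficiently fine hypercubic mesh they can be replaced by disjoint lattice paths of length at least two.

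Give these paths the couplings just found, and set $J=0$ on the unused bonds. Each path contributes a nonzero constant and each unused site contributes $q$. Their product over a unit cell is $1/c$. This proves \eqref{cubic} and completes the proof of (C).

\section{Values of $q$ without a dual}\label{sec:nogo}

We prove the necessity statements in (A) and (B) by comparing the two sides on long rings. The multiplicities of the eigenvalues of a Potts transfer matrix are constrained by the permutation symmetry, and fermions require some of them to be negative.

\subsection{Transfer matrices}

A transfer matrix $T(\sigma,\sigma')$ is a function of the pattern of two rows of $m$ spins. Such functions form the partition algebra, with trace $\tr T=\sum_\sigma T(\sigma,\sigma)$. We use the following known facts \cite{Jones,Martin}, which are reviewed in sections 2 and 3 of \cite{BDO}.

For each Young diagram $\lambda$ with at most $m$ boxes, the algebra has a standard representation $\rho_\lambda$. Its size is independent of $q$, and its entries are linear in $T$ and polynomial in $q$. For integer $q\ge2m$, the space $(\mathbb C^q)^{\otimes m}$ is the direct sum over $\lambda$ of $\rho_\lambda$ tensored with the irreducible representation $(q-|\lambda|,\lambda)$ of $S_q$. The dimension $d_\lambda(q)$ of the latter is an integer-valued polynomial, positive at large integers. Hence
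\begin{equation}\label{trace}
\tr T=\sum_\lambda d_\lambda(q)\,\tr\rho_\lambda(T).
\end{equation}
Both sides are polynomials in $q$, so \eqref{trace} holds for all complex $q$.

We need a consequence of \eqref{trace} that survives singular limits. Let $T_j$ be transfer matrices at $q_j\to q$, with $m$ fixed, and suppose that
\begin{equation}\label{lim}
\tr T_j^L\to\sum_\alpha\mu_\alpha\zeta_\alpha^L\qquad\text{for each }L\ge L_0\ge1,
\end{equation}
where the sum is finite and the $\zeta_\alpha$ are distinct and nonzero. We claim that each coefficient has the form
\begin{equation}\label{mult}
\mu_\alpha=\sum_\lambda n_\lambda d_\lambda(q),\qquad n_\lambda\in\mathbb N .
\end{equation}
Moreover, the $n_\lambda$ can be taken even if all nonzero eigenvalues of all the $\rho_\lambda(T_j)$ have even algebraic multiplicity.

To prove this, let $g_j(u)=\sum_{L\ge L_0}u^{L-1}\tr T_j^L$, and let $g$ be the same series for the right side of \eqref{lim}. By \eqref{trace}, $g_j=a_j/b_j$ for polynomials of degree bounded in $j$. Each nonzero eigenvalue $\zeta$ of $\rho_\lambda(T_j)$, counted with multiplicity, contributes $-d_\lambda(q_j)$ to the residue of $g_j$ at $1/\zeta$.

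Normalize the coefficients of $b_j$ to a unit vector, and pass to a subsequence with $b_j\to b\ne0$. Then $a_j=b_jg_j$ converges coefficient by coefficient to $bg$. It follows that $g_j\to g$ uniformly on a small circle around $1/\zeta_\alpha$ that avoids the zeros of $b$. Integrating over this circle gives
\[
\sum_\lambda n_{\lambda,j}\,d_\lambda(q_j)\to\mu_\alpha ,
\]
where $n_{\lambda,j}$ counts the eigenvalues of $\rho_\lambda(T_j)$ whose inverses lie inside. These counts are bounded, so they are constant along a further subsequence. This gives \eqref{mult} and the statement about evenness.

\subsection{Charge conserving theories}\label{sec:free}

It is enough to consider one free theory from the class of \cite{N}. On a ring of $L\ge3$ modes take
\begin{equation}
\sum_i\Big(\tfrac52\bar\theta_i\theta_i-\bar\theta_i\theta_{i+1}-\bar\theta_{i+1}\theta_i\Big),\qquad Z_F=\prod_{k=1}^L\Big(\tfrac52-2\cos\tfrac{2\pi k}L\Big)=2^L+2^{-L}-2 .
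\end{equation}
A local rule turns this into a translation invariant Potts model. Group the modes, with their terms, into blocks of length $\ell\gg R$. Let $T$ be the product of the factors between the middle of one block and the middle of the next. For a ring of $L$ blocks, $Z_P=\tr T^L$.

If there is a dual in the limit $q$, then \eqref{lim} holds with coefficient $-2$ at $\zeta=1$. By \eqref{mult}, $q$ is a root of $2+\sum_\lambda n_\lambda d_\lambda$. This polynomial has rational coefficients and is positive at large integers, so $q$ is algebraic. If there is a dual exactly at $q\in\mathbb N$, then $T$ is an ordinary matrix. Its eigenvalues have nonnegative multiplicities, so the coefficient $-2$ is impossible. This completes the proof of (A).

\subsection{Pairing terms}

Call a \emph{strand} a chain of $\ell$ modes with the terms $\bar\theta_i\theta_{i+1}$, $1\le i<\ell$. It leaves $\theta_1$ and $\bar\theta_\ell$ unused. Place $2L$ strands around a circle, pointing alternately clockwise and counterclockwise. Join neighboring ends by terms $\theta\theta'$ or $\bar\theta\bar\theta'$, and give all terms coefficient one. Each joining term can be written in two orders. Let $\eta=1$ for the clockwise order and $\eta=-1$ for the other.

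There is one cover, and it has one loop. In \eqref{sign}, a strand traversed forwards gives $(-1)^\ell$ and a strand traversed backwards gives $(-1)^{\ell-1}$. Thus
\begin{equation}\label{pairing}
Z_F=-(-1)^L\prod\eta .
\end{equation}

Now apply a local rule, with $\ell\gg R$, and cut each strand in the middle. List the spins within distance $R$ of a cut in the order given by the direction of its strand. The factors between two successive cuts, summed over the remaining spins, form a transfer matrix. Call it $A$ when the piece contains $\theta\theta'$ and $B$ when it contains $\bar\theta\bar\theta'$, in both cases with $\eta=1$. The piece with $\eta=-1$ is the mirror image, which is the same labeled graph with its two cuts exchanged. It therefore gives $A^T$ or $B^T$.

So $Z_P$ is the trace of an alternating product of these matrices. Multiply it by $\prod\eta$ and average over all choices of the $\eta$'s. For a dual in the limit $q$, Eq.\ \eqref{pairing} gives
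\begin{equation}\label{AB}
\tr(A_-B_-)^L\to-(-1)^L,\qquad A_-=\tfrac12(A-A^T),\quad B_-=\tfrac12(B-B^T).
\end{equation}

The nonzero eigenvalues of $\rho_\lambda(A_-B_-)$ have even multiplicity. To see this, hold the functions $A_-,B_-$ fixed and first let the number of states be a large integer. The irreducible representations of the symmetric group are real. Hence $A_-$ and $B_-$ act on each multiplicity space, in a real orthonormal basis, by antisymmetric matrices $\mathsf A$ and $\mathsf B$. Then
\begin{equation}
\det(1-u\mathsf A\mathsf B)=\left[{\rm Pf}\begin{pmatrix}u\mathsf A&1\\-1&-\mathsf B\end{pmatrix}\right]^2 .
\end{equation}
The Taylor coefficients of $\det(1-u\rho_\lambda(A_-B_-))^{1/2}$ are polynomials in the number of states. Those beyond half the size of $\rho_\lambda$ vanish at all large integers, and so vanish identically. The determinant is thus the square of a polynomial for every complex number of states.

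Applying \eqref{mult} to \eqref{AB} now gives $-1=2P(q)$, where $P=\sum_\lambda(n_\lambda/2)d_\lambda$ is integer-valued. By appendix \ref{app}, $q$ is algebraic and satisfies \eqref{cond}. This completes the proof of (B).

A magnetic field does not avoid this obstruction. If a field singles out $r$ states, a spin is either one of these states or a spin with $q-r$ states. Encoding this choice by bits, as in section \ref{sec:encode}, gives a zero-field local rule at $q-r$ whenever $q-r\ne0,1$. The duality of \cite{N}, for example, becomes a dual in the limit $-1$. No integer satisfies \eqref{cond}, so no $q\to0$ limit, with or without a field, is locally dual to the theories with pairing terms.

\section{Theories with $OSp(1|2M)$ symmetry}\label{sec:osp}

The lattice sigma model with target $\mathbb H^{0|2M}$ \cite{Klebanov,N} has $M$ modes at each site. With $z_x=(1-2\bar\theta_x\cdot\theta_x)^{1/2}$ and real $w$, its partition function is
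\begin{equation}\label{sigma}
Z=\int D\theta D\bar\theta\,\prod_x z_x^{-1}\exp\Big[-w\sum_{\langle xy\rangle}\big(z_xz_y+\bar\theta_x\cdot\theta_y+\bar\theta_y\cdot\theta_x-1\big)\Big].
\end{equation}
For $M=1$ this is a zero-field $q\to0$ Potts model \cite{CJSSS}. For $M\ge2$, the dual in \cite{N} has a field and couples up to $2M$ spins at a time.

After exponentiating $z_x^{-1}$ and expanding in monomials, \eqref{sigma} is a real charge conserving theory. By (A) and (C), for every $M$ it has a zero-field dual with pair interactions. This holds at $q=-1$, at $q=1/2$ and in the limit $q\to0$, among other values. For $d\ge3$ these duals have the nearest neighbor form \eqref{cubic}.

For each fixed $M\ge1$, the sigma models alone already force the conditions in (A). On a ring of $L$ sites, $Z$ is the supertrace of $K^L$. Here $K$ is the even operator on the Grassmann algebra of one site with kernel
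\[
z_y^{-1}\exp\big[-w(z_xz_y+\bar\theta_x\cdot\theta_y+\bar\theta_y\cdot\theta_x-1)\big].
\]
Rescale the generators by $w^{-1/2}$ and let $w\to\infty$. The kernel tends to $\exp[(\bar\theta_x-\bar\theta_y)\cdot(\theta_x-\theta_y)]$. This is a Grassmann Fourier transform between two invertible multiplications, so it is invertible. Hence $\det K$ is a nonzero polynomial in $w$. The partition function is also a nonzero polynomial, since at $w=0$ it equals $((2M-1)!!)^L$.

Fix the block length $\ell$ as in section \ref{sec:free}. Choose $w$ so that $K$ is invertible and $Z\ne0$ on some long ring made of whole blocks. On a ring of $L$ blocks, $Z=\sum_\alpha\mu_\alpha\zeta_\alpha^L$, where the $\zeta_\alpha\ne0$ are the eigenvalues of $K^\ell$ and the $\mu_\alpha$ are the superdimensions of their generalized eigenspaces. The $\mu_\alpha$ are not all zero, and they add up to the superdimension of the Grassmann algebra, which is zero. One of them is therefore a negative integer, and the argument of section \ref{sec:free} applies.

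We conclude that the $OSp(1|2M)$ models have a dual at $q$ exactly when $q$ is algebraic and not in $\mathbb N$. They have a dual in the limit $q$ exactly when $q$ is algebraic.

\section{Concluding remarks}

The Potts model at $q=1/2$ contains every fermionic theory with an even action. The mechanism is that a fermion loop differs from a product of local factors only by a minus sign, which a sum over Potts states can supply. Charge conserving loops come with a direction and need a set of colors of size $-1$. With pairing terms, both directions must be summed, and the size must be $-1/2$. The transfer matrix argument shows that no local rule can do without these negative multiplicities.

The result has limits. The unit cell of the pair model is very large, and the dual of \cite{N} is much more economical where it applies. The duality also does not solve the sign problem, because antiferromagnetic bonds and negative $q$ give cluster weights of both signs. Finally, the impossibility statements concern rules that see only the incidence graph. They do not exclude maps that use extra structure, such as a spin structure on a fixed lattice.

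It would be interesting to find small pair duals for particular models, especially for the $OSp(1|4)$ theory, whose critical behavior was conjectured in \cite{Klebanov}.

\appendix
\section{Sums of binomial coefficients}\label{app}

We used two facts. The first is due to Kalinov and Mandelshtam \cite{KM}. They also describe the resulting ring by valuations, and the second fact is an elementary statement of that kind. Recall that the integer-valued polynomials are the integer combinations of the $\binom xk$.

\medskip\noindent\emph{(i) If $q\notin\mathbb N$ is algebraic and $P$ is integer-valued, then $P(q)$ is a finite sum of numbers $\binom qk$, with repetitions allowed.}

\medskip
Let $\phi$ be a real linear functional on $\mathbb Q(q)\otimes\mathbb R$ that is nonnegative on every $\binom qk$. On $\mathbb Q(q)$ it is a complex combination of the field embeddings. So, with $q_1,q_2,\dots$ the distinct conjugates of $q$,
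\begin{equation}
\sum_k\phi\Big(\binom qk\Big)u^k=\sum_j c_j(1+u)^{q_j}.
\end{equation}
By Pringsheim's theorem, a series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. The right side is analytic on the positive axis, so the series is entire. Applying $\prod_{l\ne j}((1+u)\partial_u-q_l)$ shows that $c_j(1+u)^{q_j}$ is entire. Since $q_j\notin\mathbb N$, we get $c_j=0$ for all $j$, and $\phi=0$.

The convex cone generated by the $\binom qk$ is therefore the whole space. By Carath\'eodory's theorem, $-\binom qk$ is a nonnegative combination of linearly independent generators. The coefficients solve a rational linear system uniquely, so they are rational. Multiply by a common denominator $N$ and add $(N-1)\binom qk$. This writes $-\binom qk$ as a sum of binomial coefficients, which proves (i).

\medskip\noindent\emph{(ii) There is an integer-valued $P$ with $P(q)=-1/2$ if and only if $q$ is algebraic and satisfies \eqref{cond}.}

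\medskip
Suppose $P(q)=-1/2$. The polynomial $2P+1$ is odd at every integer, so it is nonzero and $q$ is algebraic. Write $2P+1=fg/N$ with $g\in\mathbb Z[x]$ and $N$ a positive integer. For integer $x$, the number $f(x)g(x)$ is $N$ times an odd number. A power of $2$ that does not divide $N$ therefore divides no $f(x)$.

Conversely, suppose that $p=2^{e+1}$ divides no $f(x)$. Let $\nu(x)\le e$ be the exponent of $2$ in $f(x)$. The integer function $h(x)=2^{e-\nu(x)}$ has period $p$. Let $\Delta$ be the forward difference. Modulo $2$, $\Delta^p$ is the shift by $p$ minus the identity, so it maps an integer function of period $p$ to twice such a function. Hence $p$ divides $\Delta^kh(0)$ for $k\ge p(e+1)$, and
\begin{equation}
\tilde h(x)=\sum_{k<p(e+1)}\Delta^kh(0)\binom xk
\end{equation}
agrees with $h$ modulo $p$ on $\mathbb N$. It follows that $f\tilde h/2^e$ is an odd integer at every point of $\mathbb N$. The polynomial $P=(f\tilde h/2^e-1)/2$ is then integer-valued, and $P(q)=-1/2$.

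\end{document}
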